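# A variational inequality approach to trade networks with tariffs: Uniqueness and multiplicity of equilibrium in the Caliendo–Parro model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether the multi-sector trade model of Caliendo and Parro, with input–output linkages, tariffs and balanced trade, has a unique equilibrium. In general it does not. We give conditions on tariffs, trade elasticities and the input–output network that ensure uniqueness for any number of countries and sectors, and we construct economies with arbitrarily many equilibria at higher tariffs. Without intermediate goods the two results meet and give the exact critical tariff. With intermediate goods they determine the logarithm of the critical gross tariff within a factor of two.

## 1. Introduction

Many goods are made from inputs that have already crossed a border, so a tariff levied in one market changes costs and incomes throughout a network of countries and industries. The model of Caliendo and Parro (2015) is a standard tool for measuring these effects. It extends Eaton and Kortum (2002) to many sectors, with input–output linkages and tariffs whose revenue is returned to households. Counterfactuals computed with it presume that the equilibrium is unique. This has been proved in special cases, such as models with one traded sector (Alvarez and Lucas, 2007; Allen et al., 2020). For the model with many sectors and tariffs we know of neither a proof nor a counterexample.

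This paper answers the question under balanced trade. Let $\theta$ be the largest trade elasticity, $T-1$ the largest ad valorem tariff and $s<1$ the largest cost share of intermediate goods. Set
$$\Delta(T):=\frac{(\sqrt T-1)^2}{2\sqrt T}.$$
We prove that the equilibrium is unique if
$$sT<1\quad\text{and}\quad \theta\Delta(T)<\frac{1-s}{1+s}\cdot\frac{1-\sqrt{sT}}{1+\sqrt{sT}},$$
whatever the number and size of the countries, their technologies and their transport costs. Conversely, there are economies with arbitrarily many equilibria as soon as
$$sT>1\quad\text{or}\quad \theta\Delta(T)>(1-\sqrt s)^2 .$$
For $s=0$ the exact condition is $\theta\Delta(T)\le1$. Table 1 shows that, with intermediate goods, both thresholds fall in the range of tariffs used in policy experiments.

| Elasticity $\theta$ | Input share $s$ | Unique for tariffs up to | Multiplicity possible at |
|---|---|---|---|
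| 4 | 0 | 300% | any tariff above 300% |
| 8 | 0 | 169% | 170% |
| 4 | 0.5 | 30% | 52% |
| 8 | 0.5 | 22% | 34% |
| 4 | 0.7 | 14% | 26% |
| 8 | 0.7 | 11% | 18% |

*Table 1: Tariff bounds given by Theorems 2 and 3.*

Our variational inequality formulation follows the study of network games by Parise and Ozdaglar (2019). They write equilibrium as a variational inequality and split the gradient of its operator into an own effect and a network effect. They then show that, with suitable weights, the first dominates the second when a measure of the network is small. Our argument also has two steps. First we derive an exact splitting for the gradient of the excess supply of labor. Then we choose weights under which the errors caused by tariffs cancel along supply chains. The infinity norm of the input–output matrix plays the role that a norm of the adjacency matrix plays in their work.

Two examples accompany the analysis. The first has two countries and at least three equilibria, and can be checked by hand. The second is a ring of countries with preferential tariffs, and shows where $\Delta$ comes from.

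The closest earlier results are those of Bifulco et al. (2022), who prove uniqueness for two special cases of the model, and of Mas-Colell (1991). The latter covers undistorted economies whose preferences and technologies are at least as substitutable as Cobb–Douglas. The tariff-free case of our theorem is in substance an instance of his, and we do not claim it. Allen et al. (2024) give a spectral condition for systems with constant elasticities, and Toda and Walsh (2024) survey the area. That taxes can create multiple equilibria in general economies goes back to Foster and Sonnenschein (1970).

We also borrow three tools. Counting equilibria by their indices is due to Dierker (1972), and to Kehoe (1985) for tax models. The distinction between cost-based and revenue-based input shares is that of Baqaee and Farhi (2024). Fourier analysis of ring economies is familiar from Fujita et al. (1999).

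Section 2 presents the model and Section 3 the variational inequality. Section 4 studies the gradient of its operator. Sections 5 and 6 draw the consequences, and Section 7 concludes. The longer proofs are in Appendices A–C.

**Notation.** Countries are indexed by $n,i\in\{1,\dots,N\}$, with $N\ge2$, and sectors by $j,k\in\{1,\dots,J\}$. The vector of ones is $\mathbf 1$. A matrix $A$, not necessarily symmetric, is positive definite on a subspace if $v^\top Av>0$ for every nonzero $v$ in it.

## 2. Trade networks

Country $n$ has labor $L_n>0$, log wage $\omega_n$ and wage bill $W_n=L_ne^{\omega_n}$. Its household spends a share $\alpha_n^j\ge0$ of income on sector $j$, with $\sum_j\alpha_n^j=1$. Its producers in sector $j$ spend a share $G_n^{jk}\ge0$ of their costs on sector $k$, and the remaining share $\gamma_n^j=1-\sum_kG_n^{jk}>0$ on labor. Sector $j$ has trade elasticity $\theta_j>0$.

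Country $n$ levies the tariff $\tau_{ni}^j\ge0$ on purchases from $i$, with $\tau_{nn}^j=0$. The seller thus receives the fraction $m_{ni}^j=1/(1+\tau_{ni}^j)$ of what the buyer pays. We set
$$s:=\max_n\|G_n\|_\infty,\qquad \theta:=\max_j\theta_j,\qquad T_j:=1+\max_{n,i}\tau_{ni}^j,\qquad T:=\max_jT_j .$$

Log unit costs $c$, log price indices $p$ and trade shares $\pi$ satisfy
$$c_n^j=\gamma_n^j\omega_n+\sum_kG_n^{jk}p_n^k,\qquad e^{-\theta_jp_n^j}=\sum_ia_{ni}^je^{-\theta_jc_i^j},\qquad \pi_{ni}^j=a_{ni}^je^{-\theta_j(c_i^j-p_n^j)}, \tag{1}$$
where $a_{ni}^j\ge0$ and $\sum_ia_{ni}^j>0$. Expenditures $X$, sales $Y$ and incomes $I$ satisfy
$$X_n^k=\alpha_n^kI_n+\sum_jG_n^{jk}Y_n^j,\qquad Y_i^j=\sum_nm_{ni}^j\pi_{ni}^jX_n^j,\qquad I_n=W_n+\sum_{j,i}(1-m_{ni}^j)\pi_{ni}^jX_n^j. \tag{2}$$
An *equilibrium* is a vector $\omega$, defined up to an additive constant, at which
$$F_n(\omega):=W_n-\sum_j\gamma_n^jY_n^j=0\quad\text{for all } n .$$
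By (2), $F_n=\sum_{j,i}m_{ni}^j\pi_{ni}^jX_n^j-\sum_jY_n^j$. Hence labor markets clear exactly when trade is balanced.

The map $F$ is well defined. Given $\omega$, system (1) is a fixed point equation for $p$ that contracts with modulus $s$ in the maximum norm. System (2) counts the expected visits of a dollar that moves as follows.

- From household $n$ it goes to market $(n,j)$ with probability $\alpha_n^j$.
- From that market it goes to producer $(i,j)$ with probability $m_{ni}^j\pi_{ni}^j$. With the remaining probability it returns to household $n$ as tariff revenue.
- From that producer it goes to market $(i,k)$ with probability $G_i^{jk}$. With probability $\gamma_i^j$ it is paid as a wage in country $i$ and stops.

From any position the dollar stops within three steps with probability at least $(1-s)/T$. So (2) has a unique solution, which is nonnegative. By the implicit function theorem, $F$ is smooth in $\omega$ and in the parameters.

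**Assumption 1.** The directed graph with an arc $n\to i$ whenever $\alpha_n^ja_{ni}^j>0$ for some $j$ is strongly connected.

**Remark 1.** In Caliendo and Parro (2015), $a_{ni}^j=\lambda_i^j[\kappa_{ni}^j(1+\tau_{ni}^j)]^{-\theta_j}$, where $\lambda$ measures technology and $\kappa$ is an iceberg cost. Allowing an arbitrary array $a$ adds no new economies. Indeed, we can split each sector into $N$ goods, the $n$th of which is bought only in country $n$. Any $a$ is then obtained from the technologies alone, with $\kappa\equiv1$.

**Example 1 (Two countries).** Take two symmetric countries with $L_n=1$. Each household spends $5/6$ of its income on a domestic service made from labor, and $1/6$ on a final good. The final good has elasticity $12$, coefficient $a=1/2$ for both sources and an import tariff of 300%. Its producers spend $2/3$ of their costs on labor and $1/3$ on a duty-free component made from the other country's labor.

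Let $r=e^{\omega_1-\omega_2}$. Country 1 has the share $\pi=1/(1+r^4)$ of both final markets, and $I_1=8W_1/(7+\pi)$. Its household's spending pays $I_1(1+\pi)/36$ to foreign labor. Hence
$$F_1=\frac29\Big(W_1\frac{1+\pi}{7+\pi}-W_2\frac{2-\pi}{8-\pi}\Big),$$
which has the sign of
$$P(r)=8r^9-14r^8+23r^5-23r^4+14r-8 .$$
Since $P(0)<0$, $P(1)=0$, $P'(1)=-3$ and $P(\infty)=\infty$, there are at least three equilibria.

**Example 2 (Preferential tariffs on a ring).** Countries lie on a ring and produce from labor alone. Each household divides its spending equally between two goods. The first is supplied in equal shares by the country $d_1$ places to the right, duty-free, and by the country $d_2$ places to the right, at the tariff $T-1$. The second good is the mirror image of the first.

## 3. Connection between trade equilibria and variational inequalities

Let $\mathcal X:=\{\omega:\mathbf 1^\top\omega=0\}$. We have $F(\omega+t\mathbf 1)=e^tF(\omega)$ and $\mathbf 1^\top F=0$. Equilibria are therefore the solutions $\omega^\star\in\mathcal X$ of the variational inequality
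$$F(\omega^\star)^\top(\omega-\omega^\star)\ge0\quad\text{for all }\omega\in\mathcal X .$$

Parise and Ozdaglar (2019) obtain uniqueness from conditions on the gradient that hold at every point. Our bound on $\nabla F$ uses trade balance and is available only at solutions. The next proposition, proved in Appendix A, shows that this suffices. A *symmetry* is a permutation of countries and sectors that preserves all parameters.

**Proposition 1 (Index of equilibria).** *Suppose that Assumption 1 holds.*

*a) An equilibrium exists. It is unique if $\nabla F$ is positive definite on $\mathcal X$ at every equilibrium.*

*b) Let $\mathcal Y\subseteq\mathcal X$ be the subspace fixed by a symmetry. If the restriction of $\nabla F$ to $\mathcal Y$ has negative determinant at an equilibrium in $\mathcal Y$, then $\mathcal Y$ contains another equilibrium.*

## 4. Properties of the gradient in trade networks

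Fix $v\in\mathbb R^N$ and let a dot denote the derivative in the direction $v$. From (1),
$$\dot c_n^j=\gamma_n^jv_n+\sum_kG_n^{jk}\dot p_n^k,\qquad \dot p_n^j=\sum_i\pi_{ni}^j\dot c_i^j,\qquad \dot\pi_{ni}^j=-\theta_j\pi_{ni}^j(\dot c_i^j-\dot p_n^j). \tag{3}$$
Let $z_n$, $x_n^j$ and $y_n^j$ be the expected value of $v$ at the country where the dollar stops, when it starts at a household, a market and a producer, respectively. Thus
$$z_n=\sum_j\alpha_n^jx_n^j,\qquad x_n^j=z_n+\sum_i\pi_{ni}^jm_{ni}^j(y_i^j-z_n),\qquad y_n^j=\gamma_n^jv_n+\sum_kG_n^{jk}x_n^k. \tag{4}$$
The numbers $\dot p$ and $\dot c$ are the same expectations with every $m$ replaced by one. Tariffs create the gaps
$$\delta_n^j:=y_n^j-\dot c_n^j,\qquad \bar\delta_n^j:=x_n^j-\dot p_n^j .$$

In market $(n,j)$, draw a supplier $i$ with probability $\pi_{ni}^j$. Regard $m=m_{ni}^j$, $h=y_i^j-z_n$ and $\delta=\delta_i^j$ as random variables, with expectation $\mathrm E_n^j$ and covariance $\mathrm{Cov}_n^j$.

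**Lemma 1 (Splitting of the gradient).** *At every $\omega$,*
$$v^\top\nabla F\,v=\sum_nW_nv_n(v_n-z_n)+\sum_{n,j}\theta_jX_n^j\,\mathrm{Cov}_n^j(h-\delta,mh). \tag{5}$$
*At an equilibrium, with $M_n^j:=\mathrm E_n^j[mh^2]+2\theta_j\mathrm{Cov}_n^j(h-\delta,mh)$,*
$$2v^\top\nabla F\,v=\sum_{n,j}X_n^jM_n^j+\sum_{n,j}Y_n^j\big[2\gamma_n^j(v_n-z_n)^2-(y_n^j-z_n)^2\big]. \tag{6}$$

The first sum in (5) is an income effect and the second a substitution effect. Without tariffs each covariance is a variance. With tariffs it can be negative. The following conditions ensure that the income effect then dominates.

**Assumption 2 (Conditions on tariffs and the network).** One of the following holds.

a) $s=0$ and $\theta_j\Delta(T_j)\le1$ for all $j$.

b) $sT<1$ and $\displaystyle\theta\Delta(T)<\frac{1-s}{1+s}\cdot\frac{1-\sqrt{sT}}{1+\sqrt{sT}}$.

c) There are weights $\Theta_j\ge\theta_j$ and $\rho_j\in(0,1)$ such that $b_j:=1-\Theta_j\Delta(T_j)\frac{1+\rho_j}{1-\rho_j}>0$ and, for all $n,j$,
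$$\sum_kG_n^{jk}\frac{\sqrt{T_k}}{\rho_k\Theta_k}\le\frac{\rho_j}{\sqrt{T_j}\,\Theta_j},\qquad \frac{\gamma_n^j}{2}+\sum_k\frac{G_n^{jk}}{b_k}<1. \tag{7}$$

**Theorem 1 (Positive definiteness).** *Under Assumptions 1 and 2, $\nabla F$ is positive definite on $\mathcal X$ at every equilibrium.*

Lemma 1 and Theorem 1 are proved in Appendix B.

### 4.1. Relations among the conditions

Assumption 2b implies Assumption 2c. Take $\Theta_j=\theta$ and all $\rho_j$ equal to a number slightly above $\sqrt{sT}$. The first inequality in (7) is then immediate. Moreover $b_j>2s/(1+s)$, which gives the second.

Assumption 2c uses the whole input–output table and lets tariffs and elasticities differ across sectors. None of the three conditions involves trade shares, so all can be checked before the model is solved.

### 4.2. Why tariffs can reverse the substitution effect

**Example 2 (Continued).** Let wages rise from left to right, so that locally $v_n=z_n=n$. For the first good $h$ takes the values $d_1$ and $d_2$, and $\delta=0$. Therefore
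$$M=\tfrac12\big(d_1^2+d_2^2/T\big)+\tfrac\theta2(d_1-d_2)(d_1-d_2/T).$$
If $d_1<d_2<Td_1$, buyers switch to the nearer and cheaper supplier. That supplier pays no tariff, so the switch increases the net flow of money to the right, where wages are already high. This is the trade diversion of Viner (1950).

At $d_2=\sqrt T\,d_1$ we get $M=d_1^2(1-\theta\Delta(T))$. Appendix C turns this observation into a proof and amplifies it along supply chains.

## 5. Existence, uniqueness and multiplicity

**Theorem 2 (Uniqueness).** *Under Assumptions 1 and 2 there is exactly one equilibrium.*

*Proof.* Combine Theorem 1 with Proposition 1a. ∎

**Theorem 3 (Multiplicity).** *Let $\theta>0$, $s\in[0,1)$ and $T>1$ satisfy $sT>1$ or $\theta\Delta(T)>(1-\sqrt s)^2$. For every large prime $N$ there is an economy with $N$ countries and at least $N+1$ equilibria. Its elasticities are at most $\theta$, its intermediate input shares at most $s$ and its tariffs at most $T-1$. It has strictly positive technologies and no iceberg costs, and so satisfies Assumption 1.*

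The proof is in Appendix C. To compare the two theorems, let $T^\star(\theta,s)$ be the supremum of the $T$ for which every economy obeying these three bounds and Assumption 1 has a unique equilibrium. Let $T_0>1$ solve $\theta\Delta(T_0)=(1-\sqrt s)^2$, and put $\bar T:=\min\{T_0,1/s\}$.

**Corollary 1 (The critical tariff).** *For all $\theta>0$ and $s\in[0,1)$,*
$$\tfrac12\log\bar T\le\log T^\star\le\log\bar T .$$
*If $s=0$, then $T^\star=\bar T=\big(1+\frac{1+\sqrt{1+2\theta}}{\theta}\big)^2$. If $s>0$, then $T^\star\to1/s$ as $\theta\to0$.*

*Proof.* The upper bound is Theorem 3. For the lower bound take $T=\sqrt{\bar T}$. Since $\Delta(T)=\cosh(\frac12\log T)-1$, we have $\theta\Delta(T)\le\theta\Delta(\bar T)/4\le(1-\sqrt s)^2/4$. Also $\sqrt{sT}\le s^{1/4}$, and $\frac{1-t}{1+t}\ge\frac12\cdot\frac{1-t^2}{1+t^2}$ on $[0,1]$. The right side of Assumption 2b is thus at least
$$\frac{(1-\sqrt s)^2}{2(1+s)}>\frac{(1-\sqrt s)^2}{4},$$
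and Theorem 2 applies. The last two claims follow from the upper bound together with Theorem 2 under Assumptions 2a and 2b, respectively. ∎

## 6. Wage dynamics and comparative statics

**Corollary 2.** *Suppose that Assumptions 1 and 2 hold, and let $\omega^\star$ be the equilibrium.*

*a) For every positive diagonal matrix $D$, the equilibrium is locally exponentially stable for $d\omega/dt=-DF(\omega)$ in the invariant hyperplane $\mathbf 1^\top D^{-1}(\omega-\omega^\star)=0$.*

*b) In a smooth family of such economies with parameter $\beta$, the equilibrium depends smoothly on $\beta$, and $\nabla_\beta\omega^\star=-(\nabla_\omega F|_{\mathcal X})^{-1}\nabla_\beta F$.*

*Proof.* At an equilibrium $\nabla F\,\mathbf 1=0$ and $\mathbf 1^\top\nabla F=0$. By Theorem 1, $v^\top\nabla F\,v>0$ for every nonconstant $v$. So $v^\top D^{-1}v$ is a strict Lyapunov function for the linearized dynamics in the hyperplane, which gives a). Part b) follows from the implicit function theorem and uniqueness. ∎

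## 7. Conclusions

The Caliendo–Parro model can have several equilibria even with constant returns and balanced trade. Uniqueness is guaranteed below a critical tariff that does not depend on the size of the network. This tariff falls sharply as the share of intermediate goods rises. Our examples are worst cases and do not show that any particular calibration has several equilibria. We have not found the exact critical tariff for $s>0$, and we have not treated exogenous trade deficits or global convergence of wage dynamics.

## Appendix A. Proof of Proposition 1

Join the parameters of the economy by a segment to
$$L_n=1,\quad \alpha_n^j=1/J,\quad G=0,\quad \theta_j=1,\quad a_{ni}^j=1,\quad \tau=0 .$$
We first bound the equilibria along this segment. Constants $C$ are uniform on it. Normalize for now $\max_n\omega_n=0$.

Since $\pi_{ni}^j\le1$, we have $p_n^j\le c_i^j+C$ whenever $a_{ni}^j>0$ in the original economy. Hence $\max p\le s\max\{0,\max p\}+C$, and so $p\le C$.

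Let $q:=\max\{1,\max_{n,j}X_n^je^{-p_n^j}\}$. At an equilibrium, $\gamma_i^jY_i^j\le W_i$ and $G_i^{jk}Y_i^j\le X_i^k$. As $t^{-t}$ is bounded on $(0,1]$,
$$Y_i^je^{-c_i^j}=(Y_i^je^{-\omega_i})^{\gamma_i^j}\prod_k(Y_i^je^{-p_i^k})^{G_i^{jk}}\le Cq^s .$$
Every market $(n,j)$ has a supplier $i$ with $\pi_{ni}^j\ge1/N$. For this supplier $c_i^j\le p_n^j+C$ and $X_n^j\le NT\,Y_i^j$. Therefore $q\le Cq^s$, and $q\le C$.

Now let $n\to i$ be an arc through sector $j$. From $\alpha_n^jW_n\le X_n^j\le Ce^{p_n^j}$ we obtain
$$\omega_n\le p_n^j+C\le c_i^j+C\le(1-s)\omega_i+C .$$
Following arcs from a country with $\omega_n=0$ bounds all $\omega_i$ from below. So the zeros of $F$ in $\mathcal X$ stay inside a fixed ball along the segment.

We use two properties of the Brouwer degree (Facchinei and Pang, 2003, Section 2.1). It is invariant under homotopies with no zeros on the boundary. When all zeros have nonsingular gradient, it equals the sum of the signs of their Jacobian determinants.

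At the end of the segment,
$$F_n=e^{\omega_n}-e^{-\omega_n}\frac{\sum_ie^{\omega_i}}{\sum_ie^{-\omega_i}} .$$
The only zero in $\mathcal X$ is $0$, where the gradient on $\mathcal X$ is twice the identity. Hence $F:\mathcal X\to\mathcal X$ has degree one on the ball for the original economy, and an equilibrium exists. If the gradient is positive definite at every zero, each zero contributes $+1$, so there is only one. This proves a).

The segment preserves every symmetry. So $F$ maps $\mathcal Y$ to itself along it, and this restriction also has degree one. A single zero with negative determinant would give degree $-1$. This proves b). ∎

## Appendix B. Properties of the gradient: Proofs

### Proof of Lemma 1

We have $v^\top\nabla F\,v=\sum_nW_nv_n^2-\sum_{n,j}\gamma_n^jv_n\dot Y_n^j$. By (4) and the derivative of the first equation in (2),
$$\sum_{n,j}\gamma_n^jv_n\dot Y_n^j=\sum_{n,j}y_n^j\dot Y_n^j-\sum_{n,j}x_n^j\dot X_n^j+\sum_nz_n\dot I_n .$$
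Insert the derivatives of the other two equations in (2). The terms containing $\dot X$ cancel by (4), and what remains is
$$\sum_nW_nv_nz_n+\sum_{n,j}X_n^j\sum_i\dot\pi_{ni}^j\big[z_n+m_{ni}^j(y_i^j-z_n)\big].$$
By (3), the inner sum equals $-\theta_j\mathrm{Cov}_n^j(\dot c,mh)$. Since $\dot c_i^j=z_n+h-\delta$, this proves (5).

Now suppose that $F=0$, and write $f_{ni}^j=m_{ni}^j\pi_{ni}^jX_n^j$. Then $\sum_nf_{ni}^j=Y_i^j$, and trade balance reads $\sum_{j,i}f_{ni}^j=\sum_jY_n^j$. By (2) and (4),
$$\sum_jY_n^jy_n^j=W_nv_n+\sum_kX_n^kx_n^k-I_nz_n=W_n(v_n-z_n)+\sum_{j,i}f_{ni}^jy_i^j .$$
Expanding the squares and using these three relations gives
$$\sum_{n,j,i}f_{ni}^j(y_i^j-z_n)^2-\sum_{n,j}Y_n^j(y_n^j-z_n)^2=2\sum_nW_nz_n(v_n-z_n).$$
Add $2\sum_nW_n(v_n-z_n)^2$ to both sides and recall that $W_n=\sum_j\gamma_n^jY_n^j$. Substituting the result into (5) yields (6). ∎

### An inequality for one market

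**Lemma B.1.** *Let $m\in[1/T,1]$, $h$ and $\delta$ be random variables on a finite probability space. Set $H=\mathrm E[mh^2]$, $\bar h=\mathrm E[mh]$ and $\bar\delta=\bar h-\mathrm E[h-\delta]$. For $\Theta\ge\theta>0$ and $\rho\in(0,1)$,*
$$H+2\theta\,\mathrm{Cov}(h-\delta,mh)\ge\Big(1-\Theta\Delta(T)\frac{1+\rho}{1-\rho}\Big)H+\frac{\Theta\rho}{2\sqrt T}\,\bar\delta^2-\frac{\Theta\sqrt T}{2\rho}\,\mathrm E[m\delta^2].$$

*Proof.* Write $\Delta=\Delta(T)$. Put $\sigma=T^{-1/2}$, $u=h-\delta$ and $\zeta=(mh-\sigma u)/\sqrt\sigma$. Then
$$4\sigma\,\mathrm{Cov}(u,mh)=\mathrm{Var}(mh+\sigma u)-\mathrm{Var}(mh-\sigma u)\ge-\sigma\,\mathrm{Var}\,\zeta ,$$
so $2\theta\,\mathrm{Cov}(u,mh)\ge-\frac\Theta2\mathrm{Var}\,\zeta$. Moreover
$$\zeta=\frac{m-\sigma}{\sqrt\sigma}\,h+\sqrt\sigma\,\delta,\qquad \sqrt\sigma\,\bar\delta=\mathrm E\zeta-\frac{1-\sigma}{\sqrt\sigma}\,\bar h .$$
Since $m/\sigma\in[T^{-1/2},T^{1/2}]$, we have $(m-\sigma)^2/\sigma\le2\Delta m$ and $\sigma\le\sqrt T\,m$. Also $(1-\sigma)^2/\sigma=2\Delta$ and $\bar h^2\le\mathrm E[m]\,H\le H$. Applying $(A+B)^2\le A^2/(1-\rho)+B^2/\rho$ to the two identities gives
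$$\mathrm E\zeta^2\le\frac{2\Delta}{1-\rho}H+\frac{\sqrt T}{\rho}\mathrm E[m\delta^2],\qquad (\mathrm E\zeta)^2\ge\frac{\rho}{\sqrt T}\bar\delta^2-\frac{2\Delta\rho}{1-\rho}H .$$
Subtracting bounds $\mathrm{Var}\,\zeta$ and proves the claim. ∎

### Proof of Theorem 1

We first show that, for some $\epsilon>0$,
$$v^\top\nabla F\,v\ge\epsilon\sum_nW_n(v_n-z_n)^2. \tag{8}$$

Under Assumption 2a we have $\gamma_n^j=1$, $y_n^j=v_n$ and $\delta=0$. Lemma B.1 with $\Theta=\theta_j$ and $\rho\to0$ gives $M_n^j\ge0$. Then (8) follows from (6).

By Section 4.1 it remains to treat Assumption 2c. Set
$$A_j=\frac{\Theta_j\sqrt{T_j}}{2\rho_j},\qquad B_j=\frac{\Theta_j\rho_j}{2\sqrt{T_j}},\qquad \bar h_n^j=x_n^j-z_n .$$
By (3) and (4), $\bar h_n^j$ and $\bar\delta_n^j$ are the quantities $\bar h$ and $\bar\delta$ of Lemma B.1 for market $(n,j)$. Hence
$$M_n^j\ge b_j(\bar h_n^j)^2+B_j(\bar\delta_n^j)^2-A_j\mathrm E_n^j[m\delta^2].$$
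By (2), $\sum_nX_n^j\mathrm E_n^j[m\delta^2]=\sum_iY_i^j(\delta_i^j)^2$ and $X_n^k\ge\sum_jG_n^{jk}Y_n^j$. Therefore (6) gives $2v^\top\nabla F\,v\ge\sum_{n,j}Y_n^j(U_n^j+V_n^j)$, where
$$U_n^j=2\gamma_n^j(v_n-z_n)^2+\sum_kG_n^{jk}b_k(\bar h_n^k)^2-(y_n^j-z_n)^2,\qquad V_n^j=\sum_kG_n^{jk}B_k(\bar\delta_n^k)^2-A_j(\delta_n^j)^2 .$$
Again by (3) and (4),
$$\delta_n^j=\sum_kG_n^{jk}\bar\delta_n^k,\qquad y_n^j-z_n=\gamma_n^j(v_n-z_n)+\sum_kG_n^{jk}\bar h_n^k .$$
The first inequality in (7) says that $A_j\sum_kG_n^{jk}/B_k\le1$. So $V_n^j\ge0$ by the Cauchy–Schwarz inequality. In the same way,
$$U_n^j\ge\Big(1-\frac{\gamma_n^j}{2}-\sum_k\frac{G_n^{jk}}{b_k}\Big)\,2\gamma_n^j(v_n-z_n)^2,$$
where the first factor is positive by (7). Summing proves (8).

If $v^\top\nabla F\,v\le0$, then (8) forces $v=z$. Each $z_n$ is an average of the $v_i$, with positive weight on $v_i$ for every arc $n\to i$. The set of countries where $v$ is maximal is thus closed under arcs. By Assumption 1, $v$ is constant, so $v=0$ if $v\in\mathcal X$. ∎

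## Appendix C. Proof of Theorem 3

Put $S=\sqrt T$, $\rho=\sqrt s$, $m_1=1$ and $m_2=1/T$.

**Step 1: A quadratic form.** For shares $\pi_1,\pi_2>0$ with sum one, set
$$\eta=1-\frac{\rho(1+S)\pi_2}{1+\rho}.$$
When $\eta>0$, define for $g\in\mathbb R^2$
$$\Phi(g)=\pi_1g_1^2+\pi_2Tg_2^2-s(\pi_1g_1+\pi_2g_2)^2+2\theta\pi_1\pi_2(g_1-g_2)\Big(g_1-g_2-\frac{(T-1)g_2}{\eta}\Big).$$
We claim that the shares and $g$ can be chosen so that
$$\eta>0,\qquad \pi_1g_1+\pi_2g_2=1,\qquad \Phi(g)<0. \tag{9}$$
By homogeneity it suffices to find $g$ with positive entries and $\Phi(g)<0$.

If $sT>1$, then $\eta\downarrow0$ as $\pi_2$ increases to a limit in $(0,1)$. Along the way $\Phi(2,1)\to-\infty$.

If $sT\le1$, take $\pi_2=(1+\rho)/2$, so that $\eta=1-\rho(1+S)/2>0$. Write $q=1-\rho$ and $\mu=S-1$, and take $g=(\eta+\mu,\eta)$. Then
$$g_1=qS+\frac{\rho\mu}2,\qquad g_2=q-\frac{\rho\mu}2,\qquad \pi_1g_1+\pi_2g_2=qS-\frac\mu2 .$$
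The last term of $\Phi$ equals $-(1-s)T\theta\Delta(T)$. Expanding the other three gives
$$\Phi(g)=(1-s)T\big[q^2-\theta\Delta(T)\big]-\rho\pi_2\mu^2\Big[qS-\frac{\rho\mu(S+1)}4\Big].$$
The first bracket is negative by hypothesis, and the second is at least $S\eta>0$. This proves (9).

**Step 2: A ring of supply chains.** Fix a depth $K\ge0$, with $K=0$ if $s=0$. A *label* $\nu$ is a sign $\pm$ followed by $|\nu|\le K$ letters from $\{1,2\}$. The countries are the elements of $\mathbb Z_N$, with $L_n=1$.

For each $n$ and $\nu$ there is a good $(n,\nu)$ with elasticity $\theta$, bought only in country $n$. Household $n$ divides its spending equally between $(n,+)$ and $(n,-)$.

Good $(n,\nu)$ has two suppliers. Supplier $l\in\{1,2\}$ is the country $i=n+d_{\nu,l}$, with coefficient $a=\pi_l$ and with $m=m_l$. If $|\nu|<K$, this supplier spends the share $s$ of its costs on good $(i,\nu l)$ and the rest on labor. All other producers use labor alone.

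The offsets $d_{\nu,l}$ are integers that change sign with the sign of $\nu$ and satisfy $d_{\nu,2}\notin\{0,d_{\nu,1}\}$. They do not depend on $N$, which is a large prime.

Rotations and the reflection $n\mapsto-n$ induce symmetries. So all $F_n(0)$ are equal, and $\omega=0$ is an equilibrium. There $c=p=0$, the trade shares are $\pi_l$, and the expenditures per country satisfy
$$X_\pm=I/2,\qquad X_{\nu l}=s\,m_l\pi_lX_\nu. \tag{10}$$
They depend neither on $N$ nor on the offsets. By symmetry, $\nabla F(0)$ is a symmetric circulant matrix. Let $\Lambda_k$ be its eigenvalue on the vector $\cos(2\pi kn/N)$, for $1\le k\le(N-1)/2$.

**Step 3: Long waves.** Let $\xi=2\pi/N$. Apply (6) to the real and imaginary parts of $v_n=e^{\mathrm i\xi n}$ and add. The left side becomes $2N\Lambda_1$.

Each of the quantities $x,y,z,\dot c$ at country $n$ has the form $e^{\mathrm i\xi n}\,\mathrm E\,e^{\mathrm i\xi D}$. Here $D\in\mathbb Z$ is the total displacement of the corresponding walk before it stops. Its law does not depend on $N$ and has exponential tails, so $\mathrm E\,e^{\mathrm i\xi D}=1+\mathrm i\xi\,\mathrm ED+O(\xi^2)$. The right side of (6) involves only differences of such quantities and of $v$. Consequently
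$$2\Lambda_1=\xi^2\Psi+O(\xi^3),$$
where $\Psi$ is the contribution per country to the right side of (6), computed on $\mathbb Z$ with $v_n=n$. For this $v$, reflection symmetry gives $z_n=n$.

Expected displacements are linear in the offsets, so $\Psi$ is a quadratic form in them. If it is negative for some real offsets, rational approximation and scaling make it negative for admissible integer offsets. Then $\Lambda_1<0$ for all large $N$.

**Step 4: Choice of the offsets.** If $s=0$, take $d_{\pm,l}=\pm g_l/m_l$. Then $\Psi=I\,\Phi(g)<0$.

Suppose that $s>0$. Set $r_1=-1/\rho$ and $r_2=S/\rho$, so that
$$s\,m_lr_l^2=1,\qquad 1-s(\pi_1r_1+\pi_2r_2)=(1+\rho)\eta .$$
Define $R_\pm=\pm1$ and $R_{\nu l}=R_\nu r_l$, and let
$$\varepsilon=\frac{\pi_2(T-1)g_2}{(1+\rho)\eta}.$$
Let $g^0$ solve $\pi_2(T-1)g_2^0=\varepsilon$ and $\pi_1g_1^0+\pi_2g_2^0=1$. Take
$$d_{\nu,l}=R_\nu\Big(\frac{g_l}{m_l}-sr_l\Big)\ \text{ if }|\nu|<K,\qquad d_{\nu,l}=R_\nu\frac{g_l^0}{m_l}\ \text{ if }|\nu|=K .$$

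We claim that the market for $(n,\nu)$ has $\bar h=R_\nu$ and $\bar\delta=-\varepsilon R_\nu$, in the notation of Lemma B.1. For $|\nu|=K$ we have $h=d_{\nu,l}$ and $\delta=0$, and the claim is the definition of $g^0$.

Suppose that the claim holds for $\nu1$ and $\nu2$. Then supplier $l$ of $(n,\nu)$, located at $i$, has
$$y-z_i=sR_\nu r_l,\qquad h=R_\nu g_l/m_l,\qquad \delta=-s\varepsilon R_\nu r_l .$$
It follows that $\bar h=R_\nu$ and
$$\bar\delta=-R_\nu\big[\pi_2(T-1)g_2+s\varepsilon(\pi_1r_1+\pi_2r_2)\big]=-\varepsilon R_\nu ,$$
which proves the claim by induction.

For $|\nu|<K$, the value of $mh$ at supplier 1 minus its value at supplier 2 is $R_\nu(g_1-g_2)$. The same difference for $h-\delta$ is
$$R_\nu\big[g_1-Tg_2-\varepsilon\rho(1+S)\big]=R_\nu\big[g_1-g_2-(T-1)g_2/\eta\big].$$
The two suppliers contribute $-X_\nu\sum_l\pi_lm_l(sR_\nu r_l)^2=-sX_\nu R_\nu^2$ to the second sum in (6). So this market and its suppliers together contribute $X_\nu R_\nu^2\,\Phi(g)$.

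A label with $|\nu|=K$ contributes $X_\nu R_\nu^2\Phi_0$, where $\Phi_0$ does not depend on $\nu$ or $K$. By (10), $\sum_{|\nu|=k}X_\nu R_\nu^2=I$ for every $k$. Hence
$$\Psi=I\,\big(K\Phi(g)+\Phi_0\big),$$
which is negative for large $K$.

**Step 5: Exactly one negative eigenvalue.** Fix a large prime $N$ with $\Lambda_1<0$. For each $n$ and each nonzero $d\in\mathbb Z_N$, add a duty-free good made from labor. It is consumed only in $n$ and supplied by $n$ and $n+d$, with coefficients $1/2$. Give it the elasticity $\vartheta_d=\vartheta_{-d}\in(0,\theta)$. Give all these goods the same small consumption share, reducing the other shares in proportion. If that share is small enough, $\Lambda_1$ stays negative for every $\vartheta$.

Now multiply all elasticities by $t\in(0,1]$. Shares and expenditures at $\omega=0$ do not depend on elasticities, so (5) gives
$$\Lambda_k=P_k+tQ_k,\qquad Q_k=Q_k^0+C\sum_{d=1}^{(N-1)/2}\vartheta_d\Big(1-\cos\frac{2\pi kd}N\Big),$$
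where $P_k$, $Q_k^0$ and $C>0$ do not depend on $t$ or $\vartheta$. The number $P_k$ is one minus a nontrivial Fourier coefficient of the stopping distribution of a household's dollar. That distribution is symmetric and has full support, so $P_k>0$.

The square matrix with entries $1-\cos(2\pi kd/N)$ is nonsingular. Indeed, a null vector would give an even function on $\mathbb Z_N$ whose Fourier transform vanishes. So $Q$ ranges over an open set, and we can choose $\vartheta$ to make the ratios $Q_k/P_k$ distinct. The smallest ratio is below $-1$. Hence, for some $t<1$, exactly one $\Lambda_k$ is negative and all the others are positive.

Finally, give every country that does not yet supply a good the same small positive coefficient for it, duty-free. This preserves the symmetries and the signs of the $\Lambda_k$. Each good is bought in one country only. By Remark 1, the economy therefore has positive technologies and no iceberg costs.

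The vectors $\cos(2\pi kn/N)$ form a basis of the subspace $\mathcal Y\subset\mathcal X$ fixed by the reflection, so $\nabla F(0)$ has negative determinant on $\mathcal Y$. By Proposition 1b there is a nonconstant equilibrium. Since $N$ is prime, its $N$ rotations are distinct. Together with $\omega=0$ they give $N+1$ equilibria. ∎
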